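\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Bb}{\mathsf{B}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\hm}{\mathrm{hm}}
\newcommand{\smm}{\smallsetminus}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Kenyon's identities and compactified free field: a short proof}
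\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{dimer model, compactified free field, Szeg\H{o} kernel}

\begin{abstract}
Kenyon's method expresses the limiting height correlations of a dimer model as determinants of a holomorphic kernel, whose boundary conditions are in general unknown. Extending results of Chelkak, Laslier and Russkikh and of Chelkak and Deiman, Basok proved that on any bordered Riemann surface mild assumptions on the two- and three-point functions force these determinants to be the correlations of a compactified free field. We give a short proof of this theorem in its full generality. The kernel is identified from its zeros in one variable, and the law of the field is read off term by term from a Riemann theta series. Only textbook facts about compact Riemann surfaces are used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The study of dimer height fluctuations by discrete complex analysis goes back to two papers of Kenyon~\cite{Ken00,Ken01}. He wrote the moments of height increments as determinants of the inverse Kasteleyn matrix and passed to the scaling limit in Temperleyan approximations of a planar domain $\Omega$. In the limit, the $m$-point correlation of the gradient of the centered height takes the form
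\begin{equation}\label{eq:U_domain}
  U_m(z_1,\dots,z_m)=\sum_{s\in\{\pm\}^m}\det\bigl[1_{i\neq j}f^{[s_i,s_j]}(z_i,z_j)\bigr]\prod_{j=1}^m dz_j^{[s_j]},
\end{equation}
where $dz^{[+]}=dz$, $dz^{[-]}=d\bar z$, and the four functions $f^{[\pm,\pm]}$ describe the limit of the inverse Kasteleyn matrix.

In the Temperleyan case these functions solve an explicit boundary value problem. Kenyon deduced that the limit is the Gaussian free field if $\Omega$ is simply connected. For domains with holes Nicoletti~\cite{Nic25}, building on~\cite{BN25}, found the additional discrete Gaussian component predicted in~\cite[Lecture~24]{Gor21}. For general discrete domains, however, the boundary behaviour of $f^{[\pm,\pm]}$ is unknown, and one would like to identify $U_m$ without it. Chelkak, Laslier and Russkikh~\cite[Lemma~7.3]{CLR23} showed that in a simply connected domain it suffices to know the singularities and the boundary values of $U_2$ and $U_3$. Chelkak and Deiman~\cite{CD26} treated doubly connected domains, and Basok~\cite{Bas25} settled the case of an arbitrary bordered Riemann surface.

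The purpose of this paper is to give a simpler proof of Basok's theorem. Theorems~\ref{thm:A} and~\ref{thm:B} below are his.

\subsection{Main result: multiply connected domains}

Let $\Omega$ have non-degenerate boundary components $B_0,\dots,B_n$ with harmonic measures $\hm_0,\dots,\hm_n$. Let $\phi$ be the Gaussian free field with zero boundary values and covariance $G(x,y)=-\frac1{2\pi^2}\log|x-y|+O(1)$. The \emph{compactified free field with shift} $c_0\in\RR^n$ is $h=\phi+\sum_{j=1}^n c_j\hm_j$, where $c\in c_0+\ZZ^n$ is independent of $\phi$ and is sampled with weights $\exp(-\frac\pi2\int_\Omega|\nabla\sum_j c_j\hm_j|^2)$. For $\m\in\ZZ^n$ put
\[
  \E_\m[\,\cdot\,]=\EE[\,\cdot\;e^{\pi i\m\cdot(c-c_0)}]\big/\EE[e^{\pi i\m\cdot(c-c_0)}],
\]
provided the denominator is not zero. Correlations of $d\phi$ at distinct points are given, as usual, by Wick's rule with covariance $\Gamma(p,q)=d_pd_qG(p,q)$.

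A harmonic differential has \emph{Dirichlet boundary conditions} if near each boundary component it has a primitive that is continuous up to this component and constant on it. For $U_m$ this is required in each variable, the others being fixed. A function or a differential is called \emph{multivalued} if it is defined on the universal cover and every deck transformation, in any one of the variables, multiplies it by a constant.

\begin{thma}\label{thm:A}
Let $f^{[\pm,\pm]}$ be multivalued functions on $\Omega\times\Omega\smm\mathrm{diag}$ such that:
\begin{enumerate}
  \item the differentials $U_m$ are single-valued;
  \item $f^{[-,-]}=\overline{f^{[+,+]}}$ and $f^{[-,+]}=\overline{f^{[+,-]}}$;
  \item $f^{[+,+]}$ is holomorphic, and $f^{[+,-]}$ is holomorphic in the first variable and anti-holomorphic in the second;
  \item $U_2$ and $U_3$ have Dirichlet boundary conditions, $U_3$ extends continuously to the diagonals, and near the diagonal, locally uniformly in the interior,
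  \begin{equation}\label{eq:pole}
    U_2(z_1,z_2)=-\Re\frac{dz_1\,dz_2}{2\pi^2(z_1-z_2)^2}+O(1).
  \end{equation}
\end{enumerate}
Then for some $c_0\in\RR^n$ and $\m\in\ZZ^n$ the expectation $\E_\m$ for the compactified free field $h$ with shift $c_0$ is well defined, and $U_m(z_1,\dots,z_m)=\E_\m\prod_{j=1}^m d(h-\E_\m h)(z_j)$ for all $m$ and all distinct $z_1,\dots,z_m$.
\end{thma}

\begin{rem}
The statements in~\cite{Bas25} display~\eqref{eq:pole} without the minus sign. This is a misprint: the sign above is that of $\Gamma$, so it is forced by the case $m=2$ of the conclusion, and it is the sign used in the proof in~\cite[Section~4]{Bas25}.
\end{rem}

\subsection{Main result: bordered Riemann surfaces}

Let $\Sigma_0$ be the interior of a compact bordered Riemann surface with $g_0$ handles and boundary components $B_0,\dots,B_n$, $n\geq0$, and put $g=n+2g_0$. Fix a standard system of loops $\alpha_j,\beta_j$, $j=1,\dots,g_0$, around the handles, with $\alpha_j\cdot\beta_j=1$. Fix also simple paths $l_1,\dots,l_n$ that avoid these loops and join $B_0$ to $B_1,\dots,B_n$. Setting $l_{n+j}=\alpha_j$ and $l_{n+g_0+j}=\beta_j$ we obtain a basis $l_1,\dots,l_g$ of the first integral homology of $\Sigma_0$ relative to its boundary.

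Let $\Hh$ be the space of real harmonic differentials on $\Sigma_0$ with Dirichlet boundary conditions, with the scalar product $(u,v)=\int_{\Sigma_0}u\wedge\ast v$. A differential $u\in\Hh$ is \emph{integer} if its integrals over all paths with ends on the boundary are integers; equivalently, if $\int_{l_j}u\in\ZZ$ for all $j$. The compactified free field with shift $\psi_0\in\Hh$ is $h=\phi+\int\psi$, where $\psi-\psi_0$ is integer and $\psi$ is sampled independently of $\phi$ with weights $\exp(-\frac\pi2\|\psi\|^2)$. For $\m\in\ZZ^g$ define
\[
  Q_\m(u)=\sum_{j=1}^{g_0}\int_{\alpha_j}u\int_{\beta_j}u+\sum_{j=1}^g\m_j\int_{l_j}u,
  \qquad
  \E_\m[\,\cdot\,]=\frac{\EE[\,\cdot\;e^{\pi iQ_\m(\psi-\psi_0)}]}{\EE[e^{\pi iQ_\m(\psi-\psi_0)}]}.
\]
Up to the order and the signs of the entries of $\m$, this is the definition in~\cite{Bas25}. Finally, the role of $dz$ is now played by a multivalued holomorphic differential $\omega$. With $\omega^{[+]}=\omega$ and $\omega^{[-]}=\bar\omega$ we put
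\begin{equation}\label{eq:U}
  U_m(p_1,\dots,p_m)=\sum_{s\in\{\pm\}^m}\det\bigl[1_{i\neq j}f^{[s_i,s_j]}(p_i,p_j)\bigr]\prod_{j=1}^m\omega^{[s_j]}(p_j).
\end{equation}

\begin{thma}\label{thm:B}
Let $\Sigma_0'=\Sigma_0\smm\{x_1,\dots,x_N\}$. Let $\omega$ be a multivalued holomorphic differential on $\Sigma_0'$, and let $f^{[\pm,\pm]}$ be multivalued functions on $\Sigma_0'\times\Sigma_0'\smm\mathrm{diag}$. Assume conditions \textup{(1)--(3)} of Theorem~\ref{thm:A}, and
\begin{enumerate}
  \item[(4)] $U_2$ and $U_3$ extend continuously to $\Sigma_0^2\smm\mathrm{diag}$ and $\Sigma_0^3$ respectively and have Dirichlet boundary conditions, and~\eqref{eq:pole} holds in local coordinates on $\Sigma_0$.
\end{enumerate}
Then there are $\psi_0\in\Hh$ and $\m\in\ZZ^g$ such that the compactified free field $h$ with shift $\psi_0$ satisfies $\EE[e^{\pi iQ_\m(\psi-\psi_0)}]\neq0$ and, for all $m$ and all distinct $p_1,\dots,p_m$,
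\[
  U_m(p_1,\dots,p_m)=\E_\m\prod_{j=1}^m d(h-\E_\m h)(p_j).
\]
\end{thma}

Theorem~\ref{thm:A} is the case $g_0=N=0$, $\omega=dz$.

\subsection{Discussion of the proof}

As in~\cite{Bas25}, we assemble $f^{[\pm,\pm]}$ into a kernel $S$ on the Schottky double and compare it with a Szeg\H{o} kernel. The proof in~\cite{Bas25} continues a square root in three variables by studying the branch locus. It then glues a line bundle from transition functions on a specially chosen cover and verifies that $S$ yields its Cauchy kernel. The link with the free field is made through a family of perturbed Cauchy--Riemann operators, a variation identity and a formula for the instanton sum, the last two being imported from~\cite{Bas23}. We need none of these constructions, owing to three observations.

First, \emph{one variable is enough}. We freeze one point at a suitable $o$ and keep a second one close to it. The square root to be continued is then the principal root of a function close to $1$. The line bundle does not have to be glued: it is given by the divisor of the single function $S(\cdot,o)$.

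Second, \emph{the twisted law of $\psi$ is a theta series term by term}, if the $A$-cycles on the double are the doubles of $l_1,\dots,l_g$. The imaginary part of the period matrix is then the Dirichlet energy, and its real part is $Q_0$; see~\eqref{eq:period}.

Third, \emph{the symmetry of the line bundle need not be tracked}. We first obtain the theorem with a complex parameter. The integrality of $\m$ then follows because $U_m$ is real.

Several ideas are borrowed. The quadratic equation~\eqref{eq:quadratic} is the square root trick of~\cite{CD26}, also used in~\cite[Lemma~4.1]{Bas25}. The Riemann--Roch step in Lemma~\ref{lem:gauge} follows~\cite[Section~2.8]{Bas25}. The reduction to cycles of length two and three is familiar from~\cite{CLR23,CD26} and from the theory of principal minors~\cite{Loe86}. Identity~\eqref{eq:Fay} is due to Fay~\cite[Proposition~2.10]{Fay73}, and we reprove it by a uniqueness argument in the spirit of~\cite{Rai89}. Its consequence~\eqref{eq:cycles} is essentially~\cite[Theorem~4.2]{BN25}. That the period matrix of a real curve has half-integer real part in an adapted basis is classical~\cite{GH81}, and relations between instanton sums and theta functions are well known~\cite{ABMNV87,Bas23}.

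\subsection{Organization of the paper}

Section~\ref{sec:prelim} lists the classical facts that we use without proof and computes cyclic products of the Szeg\H{o} kernel. Section~\ref{sec:cff} translates this computation into the language of the free field. Theorem~\ref{thm:B} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:example} contains an example.

\section{Preliminaries on Riemann surfaces}\label{sec:prelim}

\subsection{Theta function and prime form}

Let $\Sigma$ be a compact Riemann surface of genus $g$ with a symplectic homology basis $A_j,B_j$. Let $\nu=(\nu_1,\dots,\nu_g)$ be the holomorphic differentials with $\int_{A_i}\nu_j=\delta_{ij}$, and let $\tau_{ij}=\int_{B_i}\nu_j$. The matrix $\tau$ is symmetric, and Riemann's bilinear relation gives $i\int_\Sigma(k\cdot\nu)\wedge\overline{(k\cdot\nu)}=2\,k\cdot(\Im\tau)k$ for $k\in\RR^g$. The theta function
\[
  \theta(e)=\sum_{k\in\ZZ^g}\exp(\pi i\,k\cdot\tau k+2\pi i\,k\cdot e),\qquad e\in\CC^g,
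\]
is even and $\ZZ^g$-periodic. Adding the $j$-th column of $\tau$ to $e$ multiplies it by $\exp(-\pi i\tau_{jj}-2\pi ie_j)$.

Besides the Riemann--Roch theorem we use two standard facts; see~\cite[Chapters~I and~II]{Fay73} or~\cite{Mum}. In both, half-differentials are sections of the square root $\Ff$ of the canonical bundle that has zero characteristic.

\smallskip
\noindent\textbf{Prime form.} There is a holomorphic $(-\frac12,-\frac12)$-differential $E(p,q)=-E(q,p)$ on the square of the universal cover that vanishes only over the diagonal of $\Sigma^2$ and, in a local coordinate, equals $(p-q)(1+O((p-q)^2))$. It is unchanged when $p$ goes along $A_j$, and is multiplied by $\exp(-\pi i\tau_{jj}-2\pi i\int_q^p\nu_j)$ when $p$ goes along $B_j$.

\smallskip
\noindent\textbf{Theorems of Jacobi and Riemann.} Let $\Ll_e$ be the line bundle whose sections are half-differentials with multipliers $1$ along $A_j$ and $\exp(-2\pi ie_j)$ along $B_j$. Every line bundle of degree $g-1$ is isomorphic to some $\Ll_e$, and $H^0(\Ll_e)=0$ if and only if $\theta(e)\neq0$.

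\smallskip
It follows that $\Bb(p,q)=d_pd_q\log E(p,q)$ is a symmetric bidifferential on $\Sigma^2$ with zero $A$-periods, whose only singularity is $dp\,dq/(p-q)^2+O(1)$ on the diagonal. If $g=0$, then $\theta=1$ and $E(p,q)=(p-q)/\sqrt{dp\,dq}$.

\subsection{Szeg\H{o} kernel}

For $\theta(e)\neq0$ put
\[
  S_e(p,q)=\frac{\theta(e+\int_q^p\nu)}{\theta(e)E(p,q)},\qquad \nabla_p=\sum_{j=1}^g\nu_j(p)\frac{\partial}{\partial e_j}.
\]
This is a section of $\Ll_e$ in $p$ and of $\Ll_{-e}$ in $q$. Its only pole is on the diagonal, where
\begin{equation}\label{eq:Se}
  S_e(p,q)=\frac1{p-q}+\nabla_q\log\theta(e)+O(p-q).
\end{equation}
In particular, cyclic products of $S_e$ are single-valued differentials in each variable. For $m\geq2$ let
\[
  \Kk_m(p_1,\dots,p_m)=(-1)^{m-1}\sum_{\gamma}\prod_{j=1}^mS_e(p_j,p_{\gamma(j)}),
\]
where $\gamma$ runs over the permutations of $\{1,\dots,m\}$ that consist of one cycle.

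\begin{lemma}\label{lem:cycles}
We have
\begin{equation}\label{eq:cycles}
  \Kk_m(p_1,\dots,p_m)=1_{m=2}\,\Bb(p_1,p_2)+\nabla_{p_1}\cdots\nabla_{p_m}\log\theta(e).
\end{equation}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:Fay}
  -S_e(p,x)S_e(x,q)=\nabla_xS_e(p,q)+S_e(p,q)\,d_x\log\frac{E(x,p)}{E(x,q)}.
\end{equation}
Fix distinct $x,q\in\Sigma$. Both sides are sections of $\Ll_e$ in $p$: along $B_j$ the two terms on the right acquire, besides the multiplier, the summands $\mp2\pi i\nu_j(x)S_e(p,q)$, which cancel. Both sides are regular at $p=q$, because the residue in~\eqref{eq:Se} does not depend on $e$ and the last factor in~\eqref{eq:Fay} vanishes there. At $p=x$ both have the singular part $S_e(x,q)/(x-p)$. Their difference thus lies in $H^0(\Ll_e)=0$.

Letting $p\to q$ in~\eqref{eq:Fay} and using~\eqref{eq:Se} gives~\eqref{eq:cycles} for $m=2$. Next, each cycle on $p_1,\dots,p_m,x$ arises exactly once by inserting $x$ into an edge of a cycle on $p_1,\dots,p_m$. Apply~\eqref{eq:Fay} to that edge and sum over the edges. The logarithmic terms telescope, and Leibniz's rule gives $\Kk_{m+1}(p_1,\dots,p_m,x)=\nabla_x\Kk_m(p_1,\dots,p_m)$. The lemma follows by induction.
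\end{proof}

\section{Compactified free field and theta function}\label{sec:cff}

\subsection{Schottky double of $\Sigma_0$}

From now on $\Sigma$ is the double of $\Sigma_0$. It has genus $g$ and carries an anti-holomorphic involution $\sigma$ that fixes $\partial\Sigma_0$ pointwise. Take the cycles
\[
  A_j=l_j-\sigma l_j\quad(j\leq g),\qquad B_{n+j}=\beta_j,\quad B_{n+g_0+j}=-\sigma\alpha_j\quad(j\leq g_0),
\]
together with the boundary components $B_1,\dots,B_n$, oriented so that $A_j\cdot B_j=1$. They form a symplectic basis. Indeed, $\sigma$ changes the sign of intersection numbers and $\sigma A_j=-A_j$, so $A_i\cdot A_j=0$; the relations $B_i\cdot B_j=0$ and $A_i\cdot B_j=\delta_{ij}$ are read off from the definition.

If $W$ is a differential in each of $m$ variables on $\Sigma$, let $\Pi W$ be the restriction of $\prod_j(1-\sigma_j^\ast)W$ to $\Sigma_0^m$, where $\sigma_j$ is $\sigma$ acting on the $j$-th variable. Put $\eta_j=\Pi\nu_j$.

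\begin{lemma}\label{lem:double}
The differentials $\eta_j$ form a basis of $\Hh$ with $\int_{l_i}\eta_j=\delta_{ij}$. In particular, the integer differentials are $k\cdot\eta$, $k\in\ZZ^g$. Moreover, $\Gamma=(2\pi i)^{-2}\Pi\Bb$, and
\begin{equation}\label{eq:period}
  k\cdot\tau k=Q_0(k\cdot\eta)+\tfrac i2\|k\cdot\eta\|^2,\qquad k\in\ZZ^g.
\end{equation}
\end{lemma}

\begin{proof}
A harmonic differential with Dirichlet boundary conditions and zero integrals over all $l_j$ has a single-valued primitive that vanishes on $\partial\Sigma_0$. By the maximum principle it is zero. We use this fact three times.

Being odd under $\sigma$, the differential $\eta_j$ has Dirichlet boundary conditions, and $\int_{l_i}\eta_j=\int_{A_i}\nu_j=\delta_{ij}$. Hence $\Im\eta_j=0$, so that $\eta_j=2\Re\nu_j$, and the $\eta_j$ span $\Hh$. For fixed $q$, the differentials $\Gamma(\cdot,q)$ and $(2\pi i)^{-2}\Pi\Bb(\cdot,q)$ both have the singularity~\eqref{eq:pole} and Dirichlet boundary conditions. Their integrals over $l_j$ vanish, because $G$ is zero on the boundary and $\Bb$ has zero $A$-periods. So they coincide.

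Let $u=k\cdot\eta=2\Re(k\cdot\nu)$. Then $\Re(k\cdot\tau k)=\frac12\sum_j\int_{l_j}u\int_{B_j}u$. The terms with $j\leq n$ vanish, and $\int_{-\sigma\alpha_j}u=\int_{\alpha_j}u$, so this equals $Q_0(u)$. Finally, $\|u\|^2=\frac12\int_\Sigma u\wedge\ast u=i\int_\Sigma(k\cdot\nu)\wedge\overline{(k\cdot\nu)}=2\Im(k\cdot\tau k)$.
\end{proof}

\subsection{Fermionization of correlations}

For $\theta(e)\neq0$ the terms of the theta series define complex weights
\[
  \mu_e(k)=\theta(e)^{-1}\exp(\pi i\,k\cdot\tau k+2\pi i\,k\cdot e),\qquad k\in\ZZ^g,
\]
of total mass one. Let $\langle\,\cdot\,\rangle_e$ denote the average over $\phi$ and over an independent $k$ with these weights. Put $a=\langle k\rangle_e$ and, for distinct $p_1,\dots,p_m\in\Sigma_0$,
\[
  C^e_m(p_1,\dots,p_m)=\Bigl\langle\prod_{j=1}^m\bigl(d\phi+(k-a)\cdot\eta\bigr)(p_j)\Bigr\rangle_e .
\]

\begin{prop}\label{prop:fermion}
We have $C^e_m=(2\pi i)^{-m}\,\Pi\det[1_{i\neq j}S_e(p_i,p_j)]$.
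\end{prop}

\begin{proof}
Grouping permutations by their cycles, we write the determinant as the sum of $\prod_I\Kk_{|I|}(p_I)$ over the partitions of $\{1,\dots,m\}$ into blocks $I$ of size at least two. Centered moments are expressed through cumulants by the same formula. So it suffices to check that $(2\pi i)^{-m}\Pi\Kk_m$ is the $m$-th cumulant of $d\phi+k\cdot\eta$ for $m\geq2$. This follows from~\eqref{eq:cycles}. Its first term gives $\Gamma$, the only cumulant of $d\phi$. Its second term gives the cumulant of $k\cdot\eta$, since $\langle\exp(2\pi i\,t\cdot k)\rangle_e=\theta(e+t)/\theta(e)$ and $\Pi\nu_j=\eta_j$.
\end{proof}

\begin{prop}\label{prop:real}
Assume that all $C^e_m$ are real. Then $\m=2\Re e$ is an integer vector. If $\psi_0\in\Hh$ is defined by $(\psi_0,\eta_j)=2\Im e_j$ and $h$ is the compactified free field with shift $\psi_0$, then $\EE[e^{\pi iQ_\m(\psi-\psi_0)}]\neq0$ and $C^e_m=\E_\m\prod_jd(h-\E_\m h)(p_j)$.
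\end{prop}

\begin{proof}
The moments of $d\phi$ are real, and the $\eta_j$ are real and linearly independent. By induction on the order, all moments of $k-a$ are real. Thus the entire function $\langle\exp(t\cdot(k-a))\rangle_e$ has real Taylor coefficients, that is,
\[
  \exp(-t\cdot a)\sum_k\mu_e(k)\exp(t\cdot k)=\exp(-t\cdot\bar a)\sum_k\overline{\mu_e(k)}\exp(t\cdot k),\qquad t\in\CC^g.
\]
When $t$ is $2\pi i$ times a coordinate vector, both sums equal $1$, and we get $\Im a=0$. Comparing Fourier coefficients, we see that $\mu_e$ is real. In particular, the ratios $\exp(\pi i\tau_{jj}+2\pi ie_j)$ of its values are real. As $\Re\tau_{jj}=Q_0(\eta_j)=0$, this means that $2\Re e\in\ZZ^g$.

Now~\eqref{eq:period} shows that, for $u=k\cdot\eta$,
\[
  \pi i\,k\cdot\tau k+2\pi i\,k\cdot e=\pi iQ_\m(u)-\tfrac\pi2\|u+\psi_0\|^2+\tfrac\pi2\|\psi_0\|^2 .
\]
Hence $\EE[e^{\pi iQ_\m(\psi-\psi_0)}]$ is a positive multiple of $\theta(e)$, and $\E_\m$ gives the weight $\mu_e(k)$ to the event $\psi=\psi_0+k\cdot\eta$.
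\end{proof}

\section{Proof of the main result}\label{sec:proof}

Assume the hypotheses of Theorem~\ref{thm:B}. By condition~(2) all $U_m$ are real. In view of Proposition~\ref{prop:real}, it is enough to find $e$ such that $\theta(e)\neq0$ and $U_m=C^e_m$ for all $m$.

Let $X=\Sigma_0'\cup\sigma\Sigma_0'$. Its complement $\partial X$ in $\Sigma$ consists of $\partial\Sigma_0$ and finitely many points. For distinct $p,q\in\Sigma_0'$ and signs $s,t$ define
\[
  S(p^s,q^t)=2\pi i\,t\,f^{[s,t]}(p,q)\,\omega^{[t]}(q),\qquad\text{where } p^+=p,\ p^-=\sigma p,
\]
and $\bar\omega$ is carried over to $\sigma\Sigma_0'$ by $\sigma$. Then $S(p,q)$ is a multivalued holomorphic function of $p\in X$ and a multivalued holomorphic differential in $q\in X$, defined for $q\neq p,\sigma p$. By~\eqref{eq:U} and condition~(2),
\begin{equation}\label{eq:US}
  U_m=(2\pi i)^{-m}\,\Pi\det[1_{i\neq j}S(p_i,p_j)],\qquad S(\sigma p,\sigma q)=\overline{S(p,q)}.
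\end{equation}
The determinants of sizes two and three are $-P$ and $R=T+T'$, where
\[
  P(p,q)=S(p,q)S(q,p),\qquad T(p,q,r)=S(p,q)S(q,r)S(r,p),\qquad T'(p,q,r)=T(p,r,q).
\]
Note that $T$ and $T'$ are the two roots of the equation
\begin{equation}\label{eq:quadratic}
  Z^2-R(p,q,r)\,Z+P(p,q)P(q,r)P(r,p)=0.
\end{equation}

\begin{lemma}\label{lem:PR}
$P+\Bb$ and $R$ extend holomorphically to $\Sigma^2$ and $\Sigma^3$ respectively.
\end{lemma}

\begin{proof}
Isolated singularities of bounded harmonic differentials are removable. So, by condition~(4), $U_2-\Gamma$ and $U_3$ belong to $\Hh$ in each variable when the other variables are fixed. An element of $\Hh$ is recovered linearly from its values on $g$ suitable tangent vectors, which can be chosen in any given disc. Doing this in each variable in turn, with disjoint discs, we see that $U_2-\Gamma$ and $U_3$ are linear combinations of the products $\eta_i\eta_j$ and $\eta_i\eta_j\eta_k$ respectively. The $2^m$ terms that make up $\Pi$ have different types, so they can be compared separately. By~\eqref{eq:US} and Lemma~\ref{lem:double}, $P+\Bb$ and $R$ are therefore linear combinations of $\nu_i\nu_j$ and $\nu_i\nu_j\nu_k$.
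\end{proof}

In particular, for every $q\in\Sigma$ the differential $P(\cdot,q)$ has a double pole at $q$ and exactly $2g$ zeros.

\begin{lemma}\label{lem:pole}
$S$ extends holomorphically to $\{q=\sigma p\}$. There is a constant $\epsilon=\pm1$ such that $S(p,q)=\epsilon\,dq/(p-q)+O(1)$ near the diagonal of $X^2$.
\end{lemma}

\begin{proof}
Given $(p_0,q_0)\in X^2$, choose a generic $r\in X$, so that $P(q_0,r)P(r,p_0)\neq0$. Then $S(q,r)S(r,p)$ is bounded away from zero near $(p_0,q_0)$. A root of $Z^2-bZ+c$ has modulus at most $|b|+|c|^{1/2}$, so~\eqref{eq:quadratic} gives $S(p,q)=O(1+|P(p,q)|^{1/2})$ near $(p_0,q_0)$ in local coordinates. Thus $S$ is bounded near $\{q=\sigma p\}$, and $(p-q)S$ is bounded near the diagonal. Both singularities are removable, by Cauchy's formula in $p$. Since $(p-q)^2P\to-1$, the value of $(p-q)S$ on the diagonal is $\pm1$. It is constant on each half of $X$, and the two constants agree by~\eqref{eq:US}.
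\end{proof}

Replacing $f^{[s,t]}(p,q)$ by $f^{[t,s]}(q,p)$ preserves the hypotheses and all $U_m$, and changes the sign of $\epsilon$. So we assume that $\epsilon=1$. The next lemma is the only place where we cross $\partial X$.

\begin{lemma}\label{lem:extend}
There are a point $o\in\Sigma_0'$ and a disc $V\subset\Sigma_0'$ around it with the following properties. The differential $P(\cdot,o)$ has no zeros on $\partial X$, and $S$ has no zeros on $V^2$. For each $q\in V\smm\{o\}$, the products $S(o,x)S(x,q)$ and $S(q,x)S(x,o)$ extend to single-valued holomorphic differentials in $x\in\Sigma\smm\{o,q\}$.
\end{lemma}

\begin{proof}
Choose $o\in\Sigma_0'$ so that $P(\cdot,o)$ has as many zeros in $X$ as possible, counted with multiplicity. Suppose that $P(x_0,o)=0$ for some $x_0\in\partial X$, and take $x\in X$ very close to $x_0$. Since $P(x_0,\cdot)\not\equiv0$, Hurwitz's theorem gives $o'$ close to $o$ with $P(x,o')=0$. The zeros of $P(\cdot,o)$ in $X$ persist under a small change of $o$, and $P(\cdot,o')$ has the additional zero $x$. This contradicts the choice of $o$.

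Hence $\partial X$ has a neighborhood $Y$ whose closure contains neither $o$ nor a zero of $P(\cdot,o)$. Let $V$ be a coordinate disc around $o$, disjoint from $Y$ and so small that $S\neq0$ on $V^2$. We identify points of $V$ with their coordinates and omit the differentials of these coordinates. For $q\in V$, the monodromy in $x$ of either product is that of $P(x,o)$, hence trivial. It remains to extend the products to $Y$.

For $x\in Y\cap X$ consider
\[
  \rho(x,q)=\frac{(q-o)\bigl(T(o,x,q)-T(o,q,x)\bigr)}{2P(x,o)}.
\]
By Lemma~\ref{lem:pole} this is a holomorphic function of $q\in V$, and $\rho(x,o)=1$. By~\eqref{eq:quadratic} its square is
\[
  \Phi(x,q)=(q-o)^2\,\frac{R(o,x,q)^2-4P(o,x)P(x,q)P(q,o)}{4P(x,o)^2}.
\]
By Lemma~\ref{lem:PR}, $\Phi$ is holomorphic near $\overline Y\times\{o\}$ and $\Phi(x,o)=1$. After shrinking $V$ we have $|\Phi-1|<1$ on $Y\times V$. By continuity in $q$, the function $\rho(x,q)$ is then the principal square root of $\Phi(x,q)$ for every $x\in Y\cap X$. So $\rho$ extends holomorphically to $Y\times V$. Thus, for $q\neq o$, the difference of $T(o,x,q)$ and $T(o,q,x)$ extends to $x\in Y$, and so does their sum $R$. Dividing these two differentials by $S(q,o)$ and $S(o,q)$ respectively gives the two products.
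\end{proof}

\begin{lemma}\label{lem:gauge}
There are $e\in\CC^g$ with $\theta(e)\neq0$ and a non-vanishing holomorphic function $F$ on $V$ such that, in the coordinate on $V$,
\begin{equation}\label{eq:gauge}
  F(x)S(x,q)=S_e(x,q)F(q),\qquad x,q\in V.
\end{equation}
\end{lemma}

\begin{proof}
Let $D$ and $D'$ be the divisors of $S(\cdot,o)$ and $S(o,\cdot)$ on $X$. They are well defined, since the monodromy is multiplicative, and each of them is $-o$ plus an effective divisor outside $V$. Their sum is the divisor of $P(\cdot,o)$ on $\Sigma$, because the latter does not meet $\partial X$. Thus $D$ and $D'$ are finite, and $D+D'$ is canonical.

Let $\varphi$ be a meromorphic function on $\Sigma$ with $\operatorname{div}\varphi+D\geq0$, and let $q\in V\smm\{o\}$. By Lemma~\ref{lem:extend}, $\varphi(x)S(q,x)S(x,o)$ is a differential on $\Sigma$ whose only possible pole is a simple one at $x=q$. Its residue $-\varphi(q)S(q,o)$ must vanish. As $q$ is arbitrary, $\varphi=0$, that is, $H^0(\Oo(D))=0$. The other product gives $H^0(\Oo(D'))=0$ in the same way. By Riemann--Roch, $\deg D=g-1$. By the theorems of Jacobi and Riemann, $\Oo(D)\cong\Ll_e$ for some $e$ with $\theta(e)\neq0$.

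Let $\zeta$ be a meromorphic section of $\Ll_e$ with divisor $D$. Then $F=\zeta/S(\cdot,o)$ has neither zeros nor poles in $X$. By Lemma~\ref{lem:extend},
\[
  F(x)S(x,q)=\zeta(x)\,\frac{S(o,x)S(x,q)}{P(x,o)}
\]
is a meromorphic section of $\Ll_e$ on all of $\Sigma$, regular on $\partial X$. The left-hand side shows that its only pole is a simple one at $x=q$, with residue $F(q)$. The section $S_e(x,q)F(q)$ has the same singularity, and $H^0(\Ll_e)=0$, so the two coincide.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Define $P_e,T_e,T_e',R_e$ from $S_e$ in the same way as $P,T,T',R$ are defined from $S$. The factors $F$ cancel in cyclic products, so~\eqref{eq:gauge} gives $P=P_e$ on $V^2$ and $R=R_e$ on $V^3$. By Lemma~\ref{lem:PR} these identities hold on all of $\Sigma^2$ and $\Sigma^3$.

Now~\eqref{eq:quadratic} gives $(T-T_e)(T-T_e')=0$. Hence $T\equiv T_e$ or $T\equiv T_e'$ on each of the eight polydiscs that form $(V\cup\sigma V)^3$. On any one of them, two of the three variables range over the same disc, and by cyclic symmetry we may assume that these are $p$ and $q$. As $p\to q$, both $(p-q)T$ and $(p-q)T_e$ tend to $P(q,r)$, whereas $(p-q)T_e'$ tends to $-P(q,r)$. Since $P\not\equiv0$, we conclude that $T=T_e$ on $(V\cup\sigma V)^3$.

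Longer cycles are determined by triangulation:
\[
  S(p_1,p_2)S(p_2,p_3)\cdots S(p_m,p_1)=\prod_{j=2}^{m-1}T(p_1,p_j,p_{j+1})\Big/\prod_{j=3}^{m-1}P(p_1,p_j),
\]
and likewise for $S_e$. Therefore $\det[1_{i\neq j}S(p_i,p_j)]=\det[1_{i\neq j}S_e(p_i,p_j)]$ on $(V\cup\sigma V)^m$. By~\eqref{eq:US} and Proposition~\ref{prop:fermion}, $U_m=C^e_m$ on $V^m$. Both sides are real-analytic on the connected set of $m$-tuples of distinct points of $\Sigma_0'$, so they agree there. In particular, $U_m$ extends to the points $x_1,\dots,x_N$. Proposition~\ref{prop:real} completes the proof of Theorem~\ref{thm:B}, and Theorem~\ref{thm:A} is a special case.
\end{proof}

\section{Example}\label{sec:example}

The proof also determines the parameters. The section $\zeta$ in Lemma~\ref{lem:gauge} has a single simple pole, at $o$, so it is a multiple of $S_e(\cdot,o)$. Thus the zeros of $S(\cdot,o)$ are those of $x\mapsto\theta(e+\int_o^x\nu)$. This gives $e$, and Proposition~\ref{prop:real} gives $\m$ and the shift.

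Consider the cylinder $\Sigma_0=\{0<\Re z<\frac12\}/it\ZZ$. Here $\Sigma=\CC/(\ZZ+it\ZZ)$, $\sigma z=-\bar z$, $\nu_1=dz$ and $\tau=it$. The function $S(\cdot,o)$ has one zero $w$, and $\theta$ vanishes at $\frac12(1+it)$. Hence $e=\frac12(1+it)+o-w$ modulo periods. Since $\|\eta_1\|^2=2t$, we obtain
\[
  \m=1+2\Re(o-w)\mod2,\qquad c_0=\tfrac12+t^{-1}\Im(o-w)\mod1.
\]
For the two Temperleyan cylinders of~\cite[Section~5.1]{Bas25}, the function $S(\cdot,o)$ extends to the torus with one simple pole. It is antiperiodic along $B_1$, and either periodic or antiperiodic along $A_1$. Its zero is then $w=o+\frac12$ or $w=o+\frac12(1+it)$. We get $\m=0$ in both cases, with $c_0=\frac12$ and $c_0=0$ respectively, in agreement with the shifts found there.

\end{document}
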